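\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\oX}{\overline{X}}
\newcommand{\lead}[1]{\medskip\noindent\textbf{\emph{#1}}}
\newcommand{\step}[2]{\medskip\noindent\emph{\textbf{Step #1.} #2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\setlist[enumerate]{label=(\roman*)}

\title{\bf Moments of order $N$ for mean-field diffusions:\\ short proofs of large deviations and central limit theorem}
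\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of Chaintron's pathwise large deviation principle and pathwise central limit theorem for mean-field diffusions with path-dependent coefficients and degenerate, measure-dependent noise. For large deviations, the usual synchronous coupling is estimated in $L^{2N}$, where $N$ is the number of particles. This reduces the problem to Sanov's theorem, with no stochastic control and no change of measure. The central limit theorem follows from an expansion of each particle with a remainder of order $1/N$. The accompanying time-discretisation estimates are recovered with the better rate $\sqrt h$. An example shows that the large deviation principle can fail when the diffusion matrix depends on the state of the particle.
\end{abstract}

\tableofcontents

\section{Introduction}

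Let $N$ particles in $\R^d$ evolve on $[0,T]$ according to
\begin{equation}\label{eq:intro}
\d X^i_t=b_t(X^i,\pi^N)\,\d t+\sigma_t(X^i,\pi^N)\,\d B^i_t,\qquad \pi^N:=\frac1N\sum_{i=1}^N\delta_{X^i},
\end{equation}
where the $B^i$ are independent Brownian motions in $\R^{d'}$. The coefficients are Lipschitz and may depend on the whole past, and $\sigma$ is bounded but possibly degenerate. Chaintron \cite{Ch} established three main results for this system:
\begin{itemize}
\item The empirical measure of the Euler scheme is a continuous function of the empirical measure of its inputs \cite[Theorem 2.4]{Ch}.
\item When $\sigma_t(x,P)=\sigma_t(P)$, a \emph{large deviation principle} (LDP) holds for $\pi^N$ in the Wasserstein-$p$ topology on path space, $1\le p<2$. Moreover, the Euler scheme approximates exponential moments uniformly in $N$, and its rate functions $\Gamma$-converge \cite[Theorem 2.9]{Ch}.
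\item For binary interactions, a \emph{central limit theorem} (CLT) holds on path space, and the Euler scheme approximates the fluctuations uniformly in $N$ \cite[Theorem 2.11]{Ch}.
\end{itemize}
The purpose of this note is to prove all three, under the same hypotheses, by shorter arguments. They are Theorems \ref{thm:path}, \ref{thm:LDP} and \ref{thm:CLT} below. No result of \cite{Ch} is used.

\lead{The quasi-continuity proof.}
In \cite{Ch}, each limit theorem is first obtained for a time step $h>0$ and then carried to $h=0$. For the LDP, exponential moments are represented as values of control problems, and these problems are compared. The rate function is then identified through a representation of entropy, compactness of controlled McKean--Vlasov equations and a construction of approximate minimisers. For the CLT, the noise is also truncated. The discrete solution map is differentiated in the law of the noise, an abstract theorem of Tanaka is applied, and the two approximations are removed in turn. None of these steps is needed here.

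\lead{Moments of order $N$.}
Since $N^{-1}\log\E[e^{NF}]=\log\|e^F\|_{L^N}$, it is natural to estimate couplings in a Lebesgue norm whose exponent is proportional to $N$. The Burkholder--Davis--Gundy (BDG) constant for such a norm is of order $\sqrt N$. However, a Wasserstein distance is bounded by an average over $N$ orthogonal martingales, and this averaging cancels the factor $\sqrt N$ (Lemma \ref{lem:max}). Gronwall's lemma therefore works in $L^{2N}$ with constants independent of $N$.

We use this twice. The first use shows that the Euler error is $O(\sqrt h)$ in $L^{2N}$, so the approximation of exponential moments becomes a triangle inequality. In the second, we fix a measure $P$ and compare \eqref{eq:intro} with the i.i.d. particles obtained by replacing $\pi^N$ with $P$. As long as one of the two empirical measures is $\delta$-close to $P$, the coupling error is $O(\delta)$ in $L^{2N}$. Small balls around $P$ thus have the same exponential cost for both systems, and Sanov's theorem gives the rate function directly as a relative entropy.

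\lead{Expansion of the particles.}
For the CLT, we show that each particle equals its McKean--Vlasov copy plus the average of its linear responses to the other particles, up to an error of order $1/N$. The error is controlled by a sum of orthogonal terms. The classical i.i.d. CLT then concludes, for $h=0$ and $h>0$ alike.

\subsection{Related literature}

To our knowledge, the proofs in \cite{Ch} are the only earlier ones at this level of generality. Its pathwise construction extends that of Tanaka \cite{Ta}, which is developed for additive noise in \cite{CDFM,CD}. Synchronous coupling is classical \cite{Sz}.

\lead{Large deviations.}
The LDP for non-degenerate diffusions goes back to \cite{DG}. The control approach is due to \cite{BDF}, and the entropy form of the rate function is studied in \cite{Fi}. Comparing with independent particles whose measure argument is frozen is an old idea, used in \cite{DG} and, for path-dependent drifts, in \cite{BPR}. It is usually carried out by Girsanov's theorem, which is not available when $\sigma$ depends on the measure. Our comparison by coupling is instead a mean-field version of Azencott's local estimate \cite{Az}. For constant $\sigma$, coupling was used in \cite{Bo} to prove concentration on path space.

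Reading large deviations through $L^N$ norms is the viewpoint of \cite{Pu}. Applying It\^o's formula to a power equal to the speed is the device of \cite[Lemma 5.6.18]{DZ} for small noise, and our treatment of the running maximum comes from pathwise proofs of Doob's inequality \cite{ABPST}. What we add is the $N$-independent estimate for the particle system and its use as described above.

\lead{Central limit theorem.}
Path-space results go back to \cite{Ta,Sz84}, both of which rely on expansions in symmetric statistics. Fluctuations of the time marginals are treated by analytic methods in \cite{FM,JT,PW}. The linear response equation below is the one found in \cite{Ch}, following \cite{Ta}, and the orthogonality argument is Hoeffding's \cite{Ho}. Our simplification is to insert this response into the particle equations, so that the solution map never has to be differentiated.

\subsection{Notations}

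\begin{itemize}
\item $\C^d:=\C([0,T],\R^d)$. For a path $x$, we set $|x|_t:=\sup_{s\le t}|x_s|$ and $x_{\wedge t}:=(x_{s\wedge t})_{s\le T}$. Matrices carry the Frobenius norm.
\item $\ps_p(E)$ is the Polish space of laws with a finite $p$-th moment on a Polish space $E$, with the Wasserstein distance $W_p$ and open balls $\B(P,\delta)$. The relative entropy is $H(\cdot|\cdot)$, and $\L(X)$ is the law of $X$.
\item $P_{\wedge t}$ is the image of $P\in\ps_p(\C^d)$ under $x\mapsto x_{\wedge t}$. The map $t\mapsto W_p(P_{\wedge t},Q_{\wedge t})$ is continuous and non-decreasing.
\item For $\vec x=(x^1,\dots,x^N)$, we set $\pi(\vec x):=\frac1N\sum_i\delta_{x^i}$. We write $[\vec x]:=(\frac1N\sum_i|x^i|^p)^{1/p}$ for vectors and $[\vec x]_t:=(\frac1N\sum_i|x^i|_t^p)^{1/p}$ for paths. In particular,
\[ W_p\big(\pi(\vec x)_{\wedge t},\pi(\vec y)_{\wedge t}\big)\le[\vec x-\vec y]_t. \]
\item $\|\cdot\|_q$ is the norm of $L^q(\P)$. For a random path, $\|X\|_q:=\|\,|X|_T\|_q$.
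\item $\E_j$ denotes integration over $B^j$, the other Brownian motions being fixed.
\item $t_h:=h\lfloor t/h\rfloor$ for $h>0$, and $t_h:=t$ for $h=0$.
\item $C$ is a constant that may vary between lines. It never depends on $N$, $h\in[0,1]$, $t$, or the parameters $P$ and $\delta$ of Section \ref{sec:LD}.
\end{itemize}

\section{Main results}

Fix $p\ge1$. The coefficients $b$ and $\sigma$ are defined on $[0,T]\times\C^d\times\ps_p(\C^d)$, with values in $\R^d$ and $\R^{d\times d'}$.

\begin{assumption}\label{A1}
There is $K>0$ such that $|\sigma|\le K$ and, for $f\in\{b,\sigma\}$,
\[ |f_t(x,P)-f_s(y,Q)|\le K\big(|t-s|+|x_{\wedge t}-y_{\wedge s}|_T+W_p(P_{\wedge t},Q_{\wedge s})\big). \]
\end{assumption}

Let $(X_0^i)_{i\ge1}$ be i.i.d. and independent of $(B^i)_{i\ge1}$. For $h\ge0$, the particle system is
\begin{equation}\label{eq:part}
\d X^{h,i}_t=b_{t_h}(X^{h,i},\pi^{h,N})\,\d t+\sigma_{t_h}(X^{h,i},\pi^{h,N})\,\d B^i_t,\qquad X^{h,i}_0=X^i_0,\quad 1\le i\le N,
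\end{equation}
where $\pi^{h,N}:=\pi(\vec X^h)$. This is \eqref{eq:intro} for $h=0$ and its Euler scheme for $h>0$. The Brownian equations \eqref{eq:part}, \eqref{eq:frozen} and \eqref{eq:MV} are strongly well posed by the usual Picard iteration.

\subsection{Discretised system}

\begin{theorem}[Pathwise construction]\label{thm:path}
Assume \ref{A1} and let $h>0$. For every input $(\zeta,w)\in L^p(\Omega,\R^d\times\C^{d'})$, the equation
\begin{equation}\label{eq:gen}
\d X_t=b_{t_h}(X,\L(X))\,\d t+\sigma_{t_h}(X,\L(X))\,\d w_t,\qquad X_0=\zeta,
\end{equation}
has a unique solution in $L^p(\Omega,\C^d)$, and $\L(X)=\Psi_h(\L(\zeta,w))$ for a continuous map $\Psi_h:\ps_p(\R^d\times\C^{d'})\to\ps_p(\C^d)$. With arbitrary inputs $(\zeta^i,w^i)$ in place of $(X^i_0,B^i)$, the system \eqref{eq:part} has a unique solution, whose empirical measure is $\Psi_h(\frac1N\sum_i\delta_{(\zeta^i,w^i)})$.
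\end{theorem}

The integrands are piecewise constant, so these equations make sense for any continuous noise. The proof is in Section \ref{sec:path}.

\subsection{Large deviations}

\begin{assumption}\label{A2}
$p\in[1,2)$, and $\E[e^{\alpha|X^1_0|^p}]<\infty$ for every $\alpha>0$.
\end{assumption}

Given $P\in\ps_p(\C^d)$, the frozen particles
\begin{equation}\label{eq:frozen}
\d Y^i_t=b_{t_h}(Y^i,P)\,\d t+\sigma_{t_h}(Y^i,P)\,\d B^i_t,\qquad Y^i_0=X^i_0,
\end{equation}
are i.i.d. We call their law $\Gamma_h(P)$ and set $I_h(P):=H(P|\Gamma_h(P))$.

\begin{theorem}[Large deviations]\label{thm:LDP}
Assume \ref{A1}, \ref{A2} and $\sigma_t(x,P)=\sigma_t(P)$. Let $h\in[0,1]$.
\begin{enumerate}
\item For every bounded Lipschitz $F:\ps_p(\C^d)\to\R$,
\[ \sup_{N\ge1}\Big|\frac1N\log\E\big[e^{NF(\pi^{h,N})}\big]-\frac1N\log\E\big[e^{NF(\pi^{0,N})}\big]\Big|\le Ce^{2\|F\|_\infty}\|F\|_{\mathrm{Lip}}\sqrt h. \]
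\item $(\pi^{h,N})_{N\ge1}$ satisfies the LDP in $(\ps_p(\C^d),W_p)$ with speed $N$ and good rate function $I_h$.
\item $I_h$ $\Gamma$-converges to $I_0$ as $h\to0$.
\end{enumerate}
\end{theorem}

The left-hand side of (i) is shown to vanish in \cite[Theorem 2.9]{Ch}, with no rate stated. Theorem \ref{thm:LDP} is proved in Section \ref{sec:LD}.

\subsection{Fluctuations}

\begin{assumption}\label{A3}
\ref{A1} holds, $X^i_0=0$, and
\[ (b_t,\sigma_t)(x,P)=\int a_t(x,y)\,\d P(y),\qquad a_t(x,y):=\tilde a(t,x_{\wedge t},y_{\wedge t})\in\R^{d\times(1+d')}, \]
where $\tilde a$ is Fr\'echet-differentiable in $(x,y)$ and its derivative $D\tilde a$ is Lipschitz in $(t,x,y)$.
\end{assumption}

Write $a_t(x,P)$ for the above integral and $\omega^i_t:=(t,B^i_t)$. The i.i.d. McKean--Vlasov copies solve
\begin{equation}\label{eq:MV}
\d\oX^{h,i}_t=a_{t_h}(\oX^{h,i},\mu^h)\,\d\omega^i_t,\qquad \oX^{h,i}_0=0,\qquad\mu^h:=\L(\oX^{h,i}),
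\end{equation}
and we set $\Delta^{h,i}:=X^{h,i}-\oX^{h,i}$.

Omitting the superscript $h$, the linear response of particle $i$ to particle $k\ne i$ is $Z^{ik}:=Z(B^i,B^k)$. Here $Z^{12}$ is the continuous process in $L^2(\Omega,\C^d)$, adapted to $(B^1,B^2)$, such that $Z^{12}_0=0$ and
\begin{equation}\label{eq:Z}
\d Z^{12}_t=\Big\{a_{t_h}(\oX^1,\oX^2)-a_{t_h}(\oX^1,\mu)+\E_3\big[Da_{t_h}(\oX^1,\oX^3)(Z^{12},Z^{32})\big]\Big\}\,\d\omega^1_t.
\end{equation}
Lemma \ref{lem:Z} shows that it exists and is unique.

\begin{theorem}[Central limit theorem]\label{thm:CLT}
Assume \ref{A3} and let $h\in[0,1]$.
\begin{enumerate}
\item For all $1\le i\le N$, we have $\sqrt N\,\|\Delta^{h,i}-\Delta^{0,i}\|_2\le C\sqrt h$.
\item Let $\varphi:\C^d\to\R$ be bounded, with a bounded Lipschitz derivative. Then
\[ \sqrt N\Big[\frac1N\sum_{i=1}^N\varphi(X^{h,i})-\E[\varphi(\oX^1)]\Big] \]
converges in law to a centred Gaussian variable with variance
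\[ \E\Big[\big(\varphi(\oX^2)+\E_1\big[D\varphi(\oX^1)Z^{12}-\varphi(\oX^1)\big]\big)^2\Big]. \]
\end{enumerate}
\end{theorem}

This is the variance of \cite[Theorem 2.11]{Ch}, where $(\oX^1,\oX^2,Z^{12})$ is called $(X,\tilde X,\delta X)$. The index $3$ makes explicit the independent copy that is integrated out in \cite[Section 3.3]{Ch}. Item (i) improves the bound $C|h\log h|^{1/2}$ stated there, which has to be read for $h$ away from $1$. Theorem \ref{thm:CLT} is proved in Section \ref{sec:CLT}.

\subsection{State-dependent noise}

A further statement, \cite[Theorem 2.12]{Ch}, asserts the LDP for the flow of time marginals when $\sigma=\sigma_t(x_t)$ is bounded and Lipschitz, with the rate function obtained from $I_0$ by contraction. We do not reprove it, because it fails for degenerate $\sigma$. The same example shows that the restriction on $\sigma$ cannot simply be dropped from Theorem \ref{thm:LDP}.

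\begin{proposition}\label{pro:counter}
Let $d=d'=T=1$, $p\in[1,2)$, $X^i_0=0$, and
\[ b_t(x,P)=\min\Big\{t^6,\int y_t\,\d P(y)\Big\},\qquad\sigma_t(x,P)=\tanh x_t. \]
Then $\pi^{0,N}=\delta_0$ almost surely, yet there is $P\in\ps_p(\C^1)$ with $\int y_1\,\d P(y)>0$ and $I_0(P)<\infty$. Hence the large deviation lower bound fails on the open set $\{Q:\int y_1\,\d Q(y)>0\}$, both on path space and for the time marginals.
\end{proposition}

The proof is in Section \ref{sec:counter}, and nothing else depends on it.

\section{Construction of the discretised system}\label{sec:path}

\begin{proof}[Proof of Theorem \ref{thm:path}]
For a grid point $s$ and $s\le t\le(s+h)\wedge T$, equation \eqref{eq:gen} reads
\[ X_t=X_s+(t-s)\beta+\theta(w_t-w_s),\qquad(\beta,\theta):=(b_s,\sigma_s)\big(X_{\wedge s},\L(X_{\wedge s})\big). \]
By induction over the grid, there is a unique solution in $L^p$. It is obtained by applying to the input a measurable map that depends only on $\L(\zeta,w)$. This defines $\Psi_h$. As in \cite{Ta,CDFM}, the particle system is the special case where $\Omega=\{1,\dots,N\}$ carries the uniform law.

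If input laws converge in $W_p$, gluing optimal couplings provides inputs $(\zeta^n,w^n)\to(\zeta,w)$ in $L^p$. Suppose that $X^n_{\wedge s}\to X_{\wedge s}$ in $L^p$. By \ref{A1}, $\beta^n\to\beta$ in $L^p$, and $\theta^n\to\theta$ boundedly in probability. The noise terms on the next interval differ by at most
\[ 2K|w^n-w|_T+2|\theta^n-\theta|\,|w|_T, \]
which tends to $0$ in $L^p$ by dominated convergence. By induction $X^n\to X$ in $L^p$, so $\Psi_h$ is continuous.
\end{proof}

\section{Large deviations by coupling}\label{sec:LD}

The hypotheses of Theorem \ref{thm:LDP} are in force in this section.

\subsection{Estimates of order $2N$}

\begin{lemma}[Maximal inequality]\label{lem:max}
Let $\theta$ be a bounded progressively measurable $\R^{d\times d'}$-valued process, and let $M^i:=\int_0^\cdot\theta_s\,\d B^i_s$ for $1\le i\le N$. Then
\[ \big\|[\vec M]_t\big\|_{2N}^2\le24d\int_0^t\|\theta_s\|_{2N}^2\,\d s. \]
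\end{lemma}

\begin{proof}
Since $p\le2$, we have $[\vec M]_t^2\le\frac1N\sum_i|M^i|_t^2$. Each $|M^i|_t^2$ is at most the sum of the squared running maxima of the $2d$ coordinates of $M^i$ and $-M^i$. By the triangle inequality in $L^N$, it is enough to take $d=1$, set $S^i_t:=\max_{s\le t}M^i_s$, and bound $\|\frac1N\sum_i(S^i_t)^2\|_N$ by $12\int_0^t\|\theta_s\|_{2N}^2\,\d s$. Define
\[ U:=\frac1N\sum_{i=1}^N\big[(M^i)^2+(S^i-M^i)^2\big],\qquad\text{so that}\quad\frac1N\sum_{i=1}^N(S^i)^2\le2U. \]
The process $S^i$ increases only when $S^i=M^i$, and the $M^i$ are orthogonal. It\^o's formula therefore gives
\[ \d U=2|\theta|^2\,\d t+\frac2N\sum_{i=1}^N(2M^i-S^i)\,\d M^i,\qquad\d\langle U\rangle\le\frac8N\,U|\theta|^2\,\d t. \]
All moments are finite because $\theta$ is bounded. Applying It\^o's formula to $U^N$ and then H\"older's inequality, we find that $y(t):=\E[U_t^N]$ is absolutely continuous, with
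\[ y'(t)\le\big(2N+4(N-1)\big)\,\E\big[U_t^{N-1}|\theta_t|^2\big]\le6N\,y(t)^{1-1/N}\,\|\theta_t\|_{2N}^2. \]
Integrating the derivative of $(y+\varepsilon)^{1/N}$ and letting $\varepsilon\to0$ yields $\|U_t\|_N\le6\int_0^t\|\theta_s\|_{2N}^2\,\d s$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $\d V^i_t=\beta^i_t\,\d t+\theta_t\,\d B^i_t$ for $1\le i\le N$, with $\theta$ as above. Suppose that
\[ [\vec\beta_t]+|\theta_t|\le L[\vec V]_t+e_t \]
for a constant $L$ and a non-negative process $e$. Then, with $C$ depending only on $(d,L,T)$,
\[ \big\|[\vec V]_T\big\|_{2N}\le C\eta,\qquad\eta:=\big\|[\vec V]_0\big\|_{2N}+\sup_{t\le T}\|e_t\|_{2N}. \]
\end{lemma}

\begin{proof}
We may assume $\eta<\infty$. Minkowski's inequality gives $[\vec V]_t\le[\vec V]_0+\int_0^t[\vec\beta_s]\,\d s+[\vec M]_t$. By Gronwall's lemma applied pathwise,
\[ [\vec V]_t\le e^{LT}\Big([\vec V]_0+\int_0^Te_s\,\d s+[\vec M]_t\Big). \]
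By Lemma \ref{lem:max}, $f(t):=\|[\vec V]_t\|_{2N}^2$ is bounded and satisfies $f(t)\le C\eta^2+C\int_0^tf(s)\,\d s$. A second use of Gronwall's lemma concludes.
\end{proof}

The lemma applies to differences of particle systems because $\sigma$ does not depend on $x$: all the particles share the same integrand $\theta$.

\begin{proposition}[Discretisation]\label{pro:euler}
For $h\in[0,1]$, $\ \|W_p(\pi^{h,N},\pi^{0,N})\|_{2N}\le C\sqrt h$.
\end{proposition}

\begin{proof}
Let $z:=\frac1N\sum_i|X^i_0|^p$. Since $z^{1/p}\le e^z$, independence gives
\[ \big\|[\vec X^0]_0\big\|_{2N}\le\|e^z\|_{2N}=\E\big[e^{2|X^1_0|^p}\big]^{1/2}. \]
Lemma \ref{lem:stab} with $\vec V=\vec X^0$ and constant $e$ then shows that $\|[\vec X^0]_T\|_{2N}\le C$. Now set $e_t:=h+[\vec X^0-\vec X^0_{\wedge t_h}]_t$. The drift contributes at most $Ch(1+[\vec X^0]_T)$ to $e_t$, and the noise is estimated by Lemma \ref{lem:max} with an integrand supported on $[t_h,t]$. Hence $\|e_t\|_{2N}\le C\sqrt h$.

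Finally take $\vec V:=\vec X^h-\vec X^0$. Since
\[ [\vec X^h_{\wedge t_h}-\vec X^0_{\wedge t}]_T\le[\vec V]_t+[\vec X^0-\vec X^0_{\wedge t_h}]_t, \]
\ref{A1} bounds the coefficients of $\vec V$ by $[\vec\beta_t]+|\theta_t|\le C([\vec V]_t+e_t)$. Lemma \ref{lem:stab} gives the result.
\end{proof}

\begin{proposition}[Freezing]\label{pro:freeze}
Fix $h\in[0,1]$ and $P\in\ps_p(\C^d)$. Let $\pi:=\pi^{h,N}$, and let $\nu:=\pi(\vec Y)$ be the empirical measure of the frozen particles \eqref{eq:frozen}. For every $\delta>0$,
\[ \P\big(\pi\in\B(P,\delta)\big)^{1/N}\le\P\big(\nu\in\B(P,\delta+\sqrt\delta)\big)^{1/N}+C\delta, \]
and the same holds with $\pi$ and $\nu$ exchanged.
\end{proposition}

\begin{proof}
Introduce the stopping time
\[ \tau:=T\wedge\inf\big\{t:\ W_p(\pi_{\wedge t},P_{\wedge t})\ge\delta\ \text{ and }\ W_p(\nu_{\wedge t},P_{\wedge t})\ge\delta\big\}, \]
and let $V^i:=(X^{h,i}-Y^i)_{\wedge\tau}$. For $t<\tau$, at least one of $\pi_{\wedge t}$ and $\nu_{\wedge t}$ is $\delta$-close to $P_{\wedge t}$, so
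\[ W_p(\pi_{\wedge t},P_{\wedge t})\le\delta+[\vec V]_t. \]
After $\tau$ the coefficients of $\vec V$ vanish. By \ref{A1}, Lemma \ref{lem:stab} applies with $e_t=C\delta$ and gives $\|[\vec V]_T\|_{2N}\le C\delta$. Markov's inequality yields
\[ \P\big([\vec V]_T\ge\sqrt\delta\big)\le(C^2\delta)^N. \]
If $\pi$ or $\nu$ lies in $\B(P,\delta)$, then $\tau=T$ and $W_p(\pi,\nu)\le[\vec V]_T$. Both claims follow, since $u\mapsto u^{1/N}$ is subadditive.
\end{proof}

\subsection{From Sanov's theorem to the particle system}

We use three standard facts. In each, $E$ is a Polish space and the speed is $N$.

\begin{itemize}
\item \emph{Sanov's theorem} \cite[Theorem 1.1]{WWW}. Suppose that $\int e^{\alpha\,\mathrm{dist}(x_0,x)^p}\,\d Q(x)<\infty$ for all $\alpha>0$. Then the empirical measures of an i.i.d. sample from $Q$ satisfy the LDP in $(\ps_p(E),W_p)$ with good rate function $H(\cdot|Q)$.
\item \emph{Local form of the LDP} \cite[Theorems 4.1.11 and 4.1.18, Lemma 1.2.18, Exercise 4.1.10]{DZ}. Random elements $\xi_N$ of $E$ satisfy the LDP with good rate function $I$ if and only if two conditions hold. First, for every $x\in E$,
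\begin{equation}\label{eq:local}
\lim_{\delta\to0}\liminf_{N\to\infty}\P(\xi_N\in\B(x,\delta))^{1/N}=\lim_{\delta\to0}\limsup_{N\to\infty}\P(\xi_N\in\B(x,\delta))^{1/N}=e^{-I(x)}.
\end{equation}
Second, they are exponentially tight: for every $\varepsilon>0$, some compact $\K$ satisfies $\P(\xi_N\notin\K)\le\varepsilon^N$ for all $N$.
\item \emph{Varadhan's lemma} \cite[Theorem 4.3.1]{DZ}. In that case, $-\frac1N\log\E[e^{-NF(\xi_N)}]\to\inf(I+F)$ for every bounded continuous $F$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
\emph{\textbf{Step 1.} Exponential moments.}
We have $\frac1N\log\E[e^{NF(\pi^{h,N})}]=\log\|e^{F(\pi^{h,N})}\|_N$, and this norm is at least $e^{-\|F\|_\infty}$. By the triangle inequality, the difference in (i) is thus at most
\[ e^{\|F\|_\infty}\big\|e^{F(\pi^{h,N})}-e^{F(\pi^{0,N})}\big\|_N\le e^{2\|F\|_\infty}\|F\|_{\mathrm{Lip}}\big\|W_p(\pi^{h,N},\pi^{0,N})\big\|_N. \]
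Proposition \ref{pro:euler} proves (i).

\step{2}{Small balls}
Fix $P$. By Gronwall's lemma, $|Y^1|_T$ is at most a constant depending on $P$ times
\[ 1+|X^1_0|+\Big|\int_0^\cdot\sigma_{s_h}(P)\,\d B^1_s\Big|_T. \]
The last term has Gaussian tails and $p<2$, so Sanov's theorem applies to $Q=\Gamma_h(P)$. Hence $\nu$ satisfies \eqref{eq:local} at the point $P$, with the value $e^{-H(P|\Gamma_h(P))}$. By Proposition \ref{pro:freeze}, so does $\pi^{h,N}$. As $P$ is arbitrary, \eqref{eq:local} holds for $\pi^{h,N}$ with $I=I_h$.

\step{3}{Exponential tightness}
By Sanov's theorem, the empirical measures of the inputs $(X^i_0,B^i)$ are exponentially tight. For $h>0$, so are their images $\pi^{h,N}$ under the continuous map $\Psi_h$.

For $h=0$, fix $\varepsilon>0$ and let $\varepsilon_k:=2^{-k-1}\varepsilon$ for $k\ge1$. Proposition \ref{pro:euler} and Markov's inequality provide $h_k>0$, and the previous case then provides a compact $\K_k$, such that for all $N$,
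\[ \P\big(W_p(\pi^{h_k,N},\pi^{0,N})>1/k\big)\le\varepsilon_k^N,\qquad\P(\pi^{h_k,N}\notin\K_k)\le\varepsilon_k^N. \]
The set $\K:=\bigcap_k\{Q:W_p(Q,\K_k)\le1/k\}$ is closed and totally bounded, hence compact. Moreover $\P(\pi^{0,N}\notin\K)\le2\sum_k\varepsilon_k^N\le\varepsilon^N$. With Step 2, this proves (ii).

\step{4}{$\Gamma$-convergence}
Fix $P$ and a sequence $h_n\to0$. Set
\[ F_k:=k\min\{1,W_p(\cdot,P)\},\qquad m_{h,k}:=\inf(I_h+F_k). \]
By (i), (ii) and Varadhan's lemma, $m_{h_n,k}\to m_{0,k}$ for each $k$. Since $I_0$ is non-negative and lower semicontinuous, $m_{0,k}\uparrow I_0(P)$ as $k\to\infty$.

If $P_n\to P$, then $I_{h_n}(P_n)\ge m_{h_n,k}-F_k(P_n)\to m_{0,k}$, and so $\liminf_nI_{h_n}(P_n)\ge I_0(P)$. A recovery sequence is needed only when $I_0(P)<\infty$. In that case, let $k_n\to\infty$ slowly enough that $m_{h_n,k_n}\le I_0(P)+o(1)$, and choose $P_n$ with
\[ I_{h_n}(P_n)+F_{k_n}(P_n)\le I_0(P)+o(1). \]
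Then $P_n\to P$ and $\limsup_nI_{h_n}(P_n)\le I_0(P)$, which proves (iii).
\end{proof}

\subsection{Failure for state-dependent noise}\label{sec:counter}

This subsection uses the coefficients of Proposition \ref{pro:counter} in place of the standing hypotheses.

\begin{proof}[Proof of Proposition \ref{pro:counter}]
The zero paths solve \eqref{eq:part}, so $\pi^{0,N}=\delta_0$ by uniqueness. Let $B$ be a Brownian motion, and let $R\in(0,1]$ be independent of $B$ with $\P(R\le t)=t^6$. Then $\lambda:=16/R^2$ is square-integrable. Let $P\in\ps_2(\C^1)$ be the law of the solution of
\[ \d Y_t=t^6\,\d t+\tanh(Y_t)(\lambda\,\d t+\d B_t),\qquad Y_0=0, \]
and let $Q$ be the law obtained with $0$ in place of $\lambda$. Girsanov's theorem, applied conditionally on $\lambda$, and the convexity of entropy give $H(P|Q)\le\E[\lambda^2]/2<\infty$. It remains to show that $\E[Y_t]\ge t^6$. Indeed, this implies $b_t(\cdot,P)=t^6$, and hence $\Gamma_0(P)=Q$.

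By It\^o's formula,
\[ \d\sinh Y_t=t^6\cosh Y_t\,\d t+\sinh Y_t\,\big[(\lambda+\tfrac12\tanh^2Y_t)\,\d t+\d B_t\big]. \]
Variation of constants then gives
\[ e^{Y_t}\ge\sinh Y_t\ge\int_0^ts^6e^{(\lambda-1/2)(t-s)+B_t-B_s}\,\d s\ge0. \]
In particular $Y\ge0$. Jensen's inequality for the uniform law on $[0,t]$ and the bound $\log t\ge1-1/t$ yield
\[ \E[Y_t\,|\,R]\ge7\log t-6+\frac{\lambda t}2-\frac t4\ge\frac34-\frac7t+\frac{\lambda t}2. \]
On $\{R\le t\}$ we have $\lambda t/2\ge8/t$, so the right-hand side exceeds $1$. Hence $\E[Y_t]\ge\P(R\le t)=t^6$.
\end{proof}

\section{Fluctuations by expansion}\label{sec:CLT}

We assume \ref{A3}. The particles and their copies then have moments of all orders. Since $a_t(x,y)=(b_t,\sigma_t)(x,\delta_y)$, \ref{A1} gives, for pairs of paths $z,z'$ and $s\le t$,
\begin{equation}\label{eq:lip}
|a_t(z)-a_s(z')|\le C\big(t-s+|z_{\wedge t}-z'_{\wedge s}|_T\big),\qquad|Da_t(z)v|\le C|v|_t.
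\end{equation}
Adding and subtracting $D\tilde a(t,z_{\wedge t})v'_{\wedge s}$, we also get
\begin{equation}\label{eq:dlip}
|Da_t(z)v-Da_s(z')v'|\le C|v_{\wedge t}-v'_{\wedge s}|_T+C\big(t-s+|z_{\wedge t}-z'_{\wedge s}|_T\big)|v'|_T.
\end{equation}
Abbreviate $X^{h,ij}:=(X^{h,i},X^{h,j})$, and likewise for $\oX$ and $\Delta$. Subtracting \eqref{eq:MV} from \eqref{eq:part} gives $\d\Delta^{h,i}_t=(G^{h,i}_t+\xi^{h,i}_t)\,\d\omega^i_t$, where
\[ G^{h,i}_t:=\frac1N\sum_{j=1}^N\big[a_{t_h}(X^{h,ij})-a_{t_h}(\oX^{h,ij})\big],\qquad\xi^{h,i}_t:=\frac1N\sum_{j=1}^N\big[a_{t_h}(\oX^{h,ij})-a_{t_h}(\oX^{h,i},\mu^h)\big]. \]
Two elementary estimates, Lemmas \ref{lem:gron} and \ref{lem:orth}, are recalled in the appendix.

\subsection{Uniformity in the time step}

\begin{lemma}[Coupling bounds]\label{lem:first}
For $h\in[0,1]$, $t\le T$ and $i\le N$,
\begin{enumerate}
\item $\|\Delta^{h,i}\|_4\le CN^{-1/2}$ and $\|\Delta^{0,i}_{\wedge t}-\Delta^{0,i}_{\wedge t_h}\|_4\le C(h/N)^{1/2}$;
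\item $\|X^{0,i}_{\wedge t}-X^{h,i}_{\wedge t_h}\|_4+\|\oX^{0,i}_{\wedge t}-\oX^{h,i}_{\wedge t_h}\|_4\le C\sqrt h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Linear growth and Lemma \ref{lem:gron} give $\|X^{h,i}\|_4+\|\oX^{h,i}\|_4\le C$. Then $\|\xi^{h,i}_t\|_4\le CN^{-1/2}$ by Lemma \ref{lem:orth}, while $\|G^{h,i}_t\|_4\le C\max_j\|\Delta^{h,j}_{\wedge t}\|_4$ by \eqref{eq:lip}. Lemma \ref{lem:gron} gives the first bound in (i). The integrand of $\Delta^{0,i}$ is therefore $O(N^{-1/2})$ in $L^4$, and \eqref{eq:incr} gives the second.

Similarly, \eqref{eq:incr} gives $\|X^{0,i}_{\wedge t}-X^{0,i}_{\wedge t_h}\|_4\le C\sqrt h$. By \eqref{eq:lip}, Lemma \ref{lem:gron} applies to $X^{0,i}-X^{h,i}$ with $\eta=C\sqrt h$. This bounds the first term in (ii). Letting $N\to\infty$ and using (i) bounds the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}(i)]
Let $V^i:=\Delta^{0,i}-\Delta^{h,i}$. The difference $\xi^{0,i}_t-\xi^{h,i}_t$ is an average of terms to which Lemma \ref{lem:orth}(i) applies. By \eqref{eq:lip} and Lemma \ref{lem:first}(ii), each term has $L^2$ norm at most $C\sqrt h$. Hence $\|\xi^{0,i}_t-\xi^{h,i}_t\|_2\le C(h/N)^{1/2}$. Next, write
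\[ G^{h,i}_t=\frac1N\sum_{j=1}^N\int_0^1Da_{t_h}\big((1-r)\oX^{h,ij}+rX^{h,ij}\big)\Delta^{h,ij}\,\d r, \]
and likewise for $h=0$. Using \eqref{eq:dlip} with $s=t_h$, the Cauchy--Schwarz inequality and Lemma \ref{lem:first},
\begin{align*}
\|G^{0,i}_t-G^{h,i}_t\|_2&\le C\max_j\|\Delta^{0,j}_{\wedge t}-\Delta^{h,j}_{\wedge t_h}\|_2+C\sqrt h\,\max_j\|\Delta^{h,j}\|_4\\
&\le C\max_j\|V^j_{\wedge t}\|_2+C(h/N)^{1/2}.
\end{align*}
Lemma \ref{lem:gron} concludes.
\end{proof}

\subsection{First-order expansion}

We now fix $h\in[0,1]$, drop the superscript $h$, and write $a$ for $a_{t_h}$. The symbol $O(1/N)$ denotes a random variable with $L^2$ norm at most $C/N$.

\begin{lemma}[Linear response]\label{lem:Z}
Equation \eqref{eq:Z} has a unique solution. It satisfies $\|Z^{12}\|_2\le C$ and $\E_2[Z^{12}]=0$.
\end{lemma}

\begin{proof}
The integrated right-hand side of \eqref{eq:Z} defines an affine map $\Phi$ on the Banach space of continuous processes in $L^2(\Omega,\C^d)$ that are adapted to $(B^1,B^2)$. By \eqref{eq:lip} and \eqref{eq:incr}, we have $\|\Phi(0)\|_2\le C$ and
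\[ \|(\Phi(Z)-\Phi(Z'))_{\wedge t}\|_2^2\le C\int_0^t\|(Z-Z')_{\wedge s}\|_2^2\,\d s. \]
So $\Phi$ has a unique fixed point, namely $\lim_n\Phi^n(0)$, and its norm is at most $C$. The operator $\E_2$ annihilates $a(\oX^1,\oX^2)-a(\oX^1,\mu)$. It commutes with $\E_3$, with $Da(\oX^{13})$ and with integration against $\omega^1$. Thus $\Phi$ preserves the closed subspace $\{\E_2[Z^{12}]=0\}$, which therefore contains the fixed point.
\end{proof}

\begin{proposition}[Expansion]\label{pro:exp}
Set $Z^{ii}:=0$. For every $i\le N$,
\[ \Big\|\Delta^i-\frac1N\sum_{k=1}^NZ^{ik}\Big\|_2\le\frac CN. \]
\end{proposition}

\begin{proof}
For $k\ne i$, let $\Lambda^{ik}:=\E_j[Da(\oX^{ij})(Z^{ik},Z^{jk})]$, which does not depend on the choice of $j\notin\{i,k\}$. Set $\Lambda^{ii}:=0$. By \eqref{eq:Z}, the integrand of $\frac1N\sum_kZ^{ik}$ against $\omega^i$ is
\[ \xi^i+\frac1N\sum_k\Lambda^{ik}+O(1/N), \]
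where the error is the diagonal term of $\xi^i$. By Taylor's formula and $\|\Delta^j\|_4^2\le C/N$, the integrand of $\Delta^i$ is
\[ \xi^i+\frac1N\sum_jDa(\oX^{ij})(\Delta^i,\Delta^j)+O(1/N). \]
Consequently, $V^i:=\Delta^i-\frac1N\sum_kZ^{ik}$ has the integrand
\[ \frac1N\sum_jDa(\oX^{ij})(V^i,V^j)+\frac1{N^2}\sum_{j,k}g^{jk}+O(1/N),\qquad g^{jk}:=Da(\oX^{ij})(Z^{ik},Z^{jk})-\Lambda^{ik}. \]
The $g^{jk}$ are bounded in $L^2$. For distinct $i,j,k$, we have $\E_j[g^{jk}]=0$ by the definition of $\Lambda^{ik}$, and $\E_k[g^{jk}]=0$ by Lemma \ref{lem:Z}. The double sum is thus $O(1/N)$ by Lemma \ref{lem:orth}(ii), and Lemma \ref{lem:gron} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}(ii)]
Here constants may depend on $\varphi$. Taylor's formula, Lemma \ref{lem:first}(i) and Proposition \ref{pro:exp} give
\[ \frac1N\sum_j\varphi(X^j)=\frac1N\sum_j\varphi(\oX^j)+\frac1{N^2}\sum_{j,k}D\varphi(\oX^j)Z^{jk}+O(1/N). \]
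Let $\psi^k:=\E_j[D\varphi(\oX^j)Z^{jk}]$ for any $j\ne k$. This is a centred square-integrable function of $B^k$ alone. For $j\neq k$, the variable $D\varphi(\oX^j)Z^{jk}-\psi^k$ is annihilated by both $\E_j$ and $\E_k$. Lemma \ref{lem:orth}(ii), with $i=N+1$, yields
\[ \frac1N\sum_j\varphi(X^j)=\frac1N\sum_k\big[\varphi(\oX^k)+\psi^k\big]+O(1/N). \]
The summands on the right are i.i.d., with mean $\E[\varphi(\oX^1)]$ and the stated variance. The classical CLT finishes the proof.
\end{proof}

\appendix

\section{Two elementary estimates}

\begin{lemma}\label{lem:gron}
Let $q\in\{2,4\}$ and $V^i:=\int_0^\cdot A^i_s\,\d\omega^i_s$ for $1\le i\le N$, where $A^i$ is progressively measurable and $\sup_t\|A^i_t\|_q<\infty$. Then, for $s\le t$,
\begin{equation}\label{eq:incr}
\|V^i_{\wedge t}-V^i_{\wedge s}\|_q^2\le C\int_s^t\|A^i_r\|_q^2\,\d r.
\end{equation}
If moreover $\|A^i_t\|_q\le L\max_j\|V^j_{\wedge t}\|_q+\eta$ for all $i$ and $t$, then $\max_i\|V^i\|_q\le C\eta$, where $C$ also depends on $L$.
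\end{lemma}

\begin{proof}
The Cauchy--Schwarz and BDG inequalities bound the left-hand side of \eqref{eq:incr} by $C\|\int_s^t|A^i_r|^2\,\d r\|_{q/2}$, and Minkowski's inequality gives \eqref{eq:incr}. For the second claim, take $s=0$ and apply Gronwall's lemma to $\max_i\|V^i_{\wedge t}\|_q^2$.
\end{proof}

\begin{lemma}\label{lem:orth}
Fix $i\ge1$, and let $j,k$ range over $\{1,\dots,N\}$. The variables below take values in a Euclidean space.
\begin{enumerate}
\item Suppose that, for $j\ne i$, $g^j$ is a function of $(B^i,B^j)$ with $\E_j[g^j]=0$. Then, for $q\in\{2,4\}$,
\[ \Big\|\frac1N\sum_jg^j\Big\|_q\le CN^{-1/2}\max_j\|g^j\|_q. \]
\item Suppose that, for distinct $i,j,k$, $g^{jk}$ is a function of $(B^i,B^j,B^k)$ with $\E_j[g^{jk}]=\E_k[g^{jk}]=0$. Then
\[ \Big\|\frac1{N^2}\sum_{j,k}g^{jk}\Big\|_2\le CN^{-1}\max_{j,k}\|g^{jk}\|_2. \]
\end{enumerate}
\end{lemma}

\begin{proof}
At most one term in (i), and at most $3N$ terms in (ii), are not covered by the hypothesis. These are bounded by the triangle inequality. For the others, work coordinatewise and expand the $q$-th power of the sum, with $q=2$ in (ii). A product has mean zero whenever some index other than $i$ occurs in exactly one factor. This leaves at most $3N^{q/2}$ products in (i) and $2N^2$ in (ii), and H\"older's inequality bounds each of them.
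\end{proof}

\end{document}
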